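\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Jac}{\mathsf{Jac}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\mx}{\mathsf{max}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Canonical primitive forms of non-invertible Landau--Ginzburg orbifolds}
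\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_c=\sum_{a\in A}c_ax^a$ be a family of polynomials whose general member has an isolated singularity at the origin, and let $G\subset\SL_N$ be a finite diagonal group fixing its monomials. We prove that at every toric limit point, or phase, of the space of coefficients, the limiting Hodge filtration of $\MF_G(W_c)$ has exactly one good splitting that is equivariant under the local monodromy. This splitting has a closed formula, and it gives a canonical categorical primitive form near the limit point. The polynomials need not be invertible, quasi-homogeneous or convenient. An invertible polynomial $W$ has a single phase, with monodromy $G_W^\mx$, and there we recover a theorem of Tu. We also prove a converse of Tu's theorem: if $W$ is quasi-homogeneous without quadratic terms and $G_W^\mx$-equivariance alone determines the splitting, then $W$ is invertible in suitable coordinates.
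\end{abstract}

\maketitle

\section{Introduction}

\para{Background.} The category $\MF_G(W)$ of equivariant matrix factorizations gives a Frobenius manifold once a primitive form is chosen. This choice amounts to a good splitting of the non-commutative Hodge filtration, compatible with a Calabi--Yau structure~\cite{AT}. For trivial $G$ such splittings always exist~\cite{Sai}, but they usually come in positive-dimensional families~\cite{LLS}. One therefore wants a property that singles one out.

Tu~\cite[Theorem 3.1]{Tu2} found such a property for invertible polynomials, which are the quasi-homogeneous isolated singularities with as many monomials as variables. If $W$ is invertible, with group of diagonal symmetries $G_W^\mx$, and if $G\subset G_W^\mx\cap\SL_N$, then $\MF_G(W)$ has exactly one $G_W^\mx$-equivariant good splitting. This is the splitting used in Landau--Ginzburg mirror symmetry~\cite{HLSW,Tu2,HL}. In this paper we extend Tu's theorem to arbitrary sets of monomials.

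\para{A canonical splitting in every phase.} For an invertible polynomial, $G_W^\mx$ is the monodromy obtained by moving the coefficients around zero. This description makes sense for any family $W_c=\sum_{a\in A}c_ax^a$. The torus of coefficients has finitely many regions at infinity, which we call phases, each with fundamental group $\Z^A$. The semisimple parts and the logarithms of the monodromy in a phase $C$ generate a commutative group $G_C^\mx$. Our main result, Theorem~\ref{thm:main}, says the following.
\begin{itemize}
\item[1.] The Hodge filtration of $\MF_G(W_c)$ has a limit in each phase, and this limit has exactly one $G_C^\mx$-equivariant good splitting. Formula~\eqref{eq:L} expresses it through the monodromy.
\item[2.] Parallel transport turns it into a good splitting for all $c$ deep enough in the phase. The result is compatible with a canonical Calabi--Yau structure, so it defines a canonical primitive form.
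\end{itemize}
The only hypothesis on $A$ is that some $W_c$ has an isolated singularity at the origin. If the points of $A$ on each compact face of the Newton polyhedron are affinely independent, there is one phase, and the second statement holds for all nonzero coefficients. Invertible polynomials are a special case of this.

\para{Sharpness.} One might hope to keep the group $G_W^\mx$ and merely enlarge the class of polynomials. Theorem~\ref{thm:converse} rules this out for quasi-homogeneous $W$ without quadratic terms: uniqueness of the $G_W^\mx$-equivariant good splitting forces $W$ to be invertible after a change of coordinates. The proof uses the monodromy computed for Theorem~\ref{thm:main}. In Section~\ref{sec:examples} we calculate the primitive forms of the two phases of the quintic, and show that the characterization by monodromy can fail for non-abelian $G$. We do not treat Newton degenerate singularities.

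\para{Earlier work.} At a degeneration of Hodge--Tate type, the use of the monodromy weight filtration to split the Hodge filtration goes back to Deligne~\cite{Del}; see~\cite{GPS} for the categorical setting and~\cite{Lim} for other degenerations of Calabi--Yau threefolds. The closest uniqueness theorem is due to Coates--Iritani--Tseng~\cite{CIT} and Iritani~\cite[Section 3]{Iri}. It concerns the large radius limit of orbifold quantum cohomology, under a hypothesis of hard Lefschetz type. The last step of our uniqueness proof is their argument. Our work is to show that the required Lefschetz property holds in every phase of every monomial family, with a center that depends only on the character of the monodromy.

For this we combine two known tools. The first is the cohomology-valued form, due to Borisov--Horja~\cite{BH}, of the Gamma series of~\cite{GKZ}. The second is Stanley's theory of local face modules~\cite{Sta}, which was related to the monodromy of Milnor fibers by Stapledon~\cite{Stap} and Larson--Payne--Stapledon~\cite{LPS}. Gamma series are also applied to limiting periods of projective hypersurfaces in~\cite{AM}.

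\para{Conventions.} Matrix factorizations are taken over $\C[[x_1,\ldots,x_N]]$, with maximal ideal $\m$. We write $V=\C^N$, $dx=dx_1\cdots dx_N$ and $\N=\Z_{\geq0}$. For a real vector $\ell$, the symbol $|\ell|$ is the sum of its entries, with their signs. The integer part $\lfloor\ell\rfloor$ and the fractional part $\{\ell\}$ are taken entrywise.

\section{Non-commutative Hodge theory of monomial families}\label{sec:hodge}

\para{The commutative model.} For an isolated singularity $W\in\m^2$, put
\[\cE(W)=H^N\big(\widehat\Omega^*_V[[u]],\,dW+ud_{DR}\big).\]
This is a free $\C[[u]]$-module with $\cE(W)/u\cE(W)=\Jac(W)dx$. It carries the connection
\begin{equation}\label{eq:conn}
\nabla_{u\partial_u}=u\partial_u-\frac N2-\frac Wu,\qquad \nabla_{\partial_t}=\partial_t+\frac{\partial_tW}{u},
\end{equation}
where $t$ is a parameter in a family with constant Milnor number. Let $G$ be a finite diagonal group of symmetries. As in~\cite[Section 3]{Tu2}, we use the comparison theorem~\cite{Shk,Tu1} and the localization formula~\cite{PV} to identify
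\begin{equation}\label{eq:sectors}
HC^-_*(\MF_G(W))\cong\bigoplus_{g\in G}\cE(W|_{V^g})^G,
\end{equation}
together with the connections. The summands are called sectors, and that of $g=1$ is called untwisted.

The higher residue pairing $\langle-,-\rangle$ is $u$-sesquilinear, flat, $\C[[u]]$-valued, and non-degenerate modulo $u$~\cite{She,AT}. Modulo $u$, the untwisted sector is orthogonal to the others and carries a multiple of the residue pairing~\cite{PV}. We need nothing else about the pairing.

\para{Exponents.} Let $\cH=HC^-_*(\MF_G(W))[u^{-1}]$. The operator $\nabla_{u\partial_u}$ has a regular singularity. Its generalized eigenspaces $\cH^\alpha$, $\alpha\in\Q$, are finite-dimensional, and $u\cH^\alpha=\cH^{\alpha+1}$. Every element of $\cH$ is uniquely a series $\sum v_\alpha$, with $v_\alpha\in\cH^\alpha$ and $\alpha$ bounded below. In a family with constant Milnor numbers the $\cH^\alpha$ form flat vector bundles. For these standard facts see~\cite[Chapters 7, 10 and 12]{Her}. Flatness of the pairing gives
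\begin{equation}\label{eq:pairing}
\langle\cH^\alpha,\cH^\beta\rangle\subset\C u^{\alpha+\beta},
\end{equation}
where the right side is zero if $\alpha+\beta\notin\Z$.

The first nonzero $v_\alpha$ is the \emph{initial term} of the series, and its index $\alpha$ is the \emph{order}. For a $\C[[u]]$-lattice $\cE\subset\cH$, let $\gr\cE$ be the lattice generated by the initial terms of its elements. If $W$ is quasi-homogeneous, this operation does not change $HC^-_*$. We say that graded lattices converge if their pieces converge in the Grassmannian of each $\cH^\alpha$, and are constant for $\alpha$ outside a bounded interval.

\para{Splittings.} We identify a splitting $s:\cE/u\cE\to\cE$ with its image $S$, so that $\cE=S[[u]]$. Its \emph{opposite subspace} is $L=u^{-1}S[u^{-1}]$. We have $\cH=\cE\oplus L$ and $S=\cE\cap uL$.

\begin{Definition}
A splitting is \emph{good} if $\langle S,S\rangle\subset\C$ and $\nabla_{u\partial_u}S\subset u^{-1}S\oplus S$. It is \emph{compatible} with $\omega\in\cE/u\cE$ if $(\nabla_{u\partial_u}-\alpha)s(\omega)\in u^{-1}S$ for some constant $\alpha$.
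\end{Definition}

If $G\subset\SL_N$, every class $\omega=f\,dx\in\Jac(W)^Gdx$ with $f(0)\neq0$ is a Calabi--Yau structure on $\MF_G(W)$. A good splitting compatible with $\omega$ determines a categorical primitive form with leading term $\omega$, by~\cite[Theorem 1.1]{AT} and~\cite[Section 2]{Tu2}.

\para{Phases.} Let $A\subset\N^N$ be a finite set with $|a|\geq2$ for all $a\in A$, and put $W_c=\sum_{a\in A}c_ax^a$. We call $A$ \emph{admissible} if some $W_c$ has an isolated singularity at the origin. Let $G$ be a finite diagonal group fixing the monomials $x^a$. For $g\in G$, the restrictions $W_c|_{V^g}$ form the family attached to an admissible subset $A^g$. Let $B\subset\C^A$ be the Zariski open set on which the Milnor numbers of all these restrictions are minimal.

\begin{Definition}
A \emph{relation} is a vector $r$ indexed by $A$ with $\sum r_aa=0$. A \emph{circuit} is a primitive integer relation of minimal nonempty support, whose support lies on a compact face of the Newton polyhedron $\mathsf{conv}(A)+\R_{\geq0}^N$. A \emph{phase} is a connected component $C$ of
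\[\{h\in\R^A\mid r\cdot h\neq0\text{ for all circuits }r\}.\]
\end{Definition}

Every circuit has $|r|=0$. Write $c_a=e^{z_a}$, and for a phase $C$ put
\[U_R=\{z\in\C^A\mid \operatorname{Re}(r\cdot z)<-R\text{ for all circuits $r$ that are positive on }C\}.\]
This set is nonempty, convex and invariant under $2\pi i\Z^A$. We shall see that $\exp(U_R)\subset B$ for $R\gg0$.

\para{Monodromy.} From now on $\cH$ denotes the space of flat sections over $U_R$. Let $\Pi_z$ be the parallel transport from the fiber at $c=e^z$ to $\cH$, and let $\cE(z)\subset\cH$ be the image of $HC^-_*(\MF_G(W_c))$. The commuting operators $\Pi_{z+2\pi ie_a}\Pi_z^{-1}$ preserve each $\cH^\alpha$. Write their Jordan decompositions as
\[\Pi_{z+2\pi ie_a}\Pi_z^{-1}=\rho_a\,e^{2\pi iD_a},\]
with $\rho_a$ semisimple and $D_a$ nilpotent. We define $G_C^\mx$ to be the group generated by the $\rho_a$ and the one-parameter groups $\exp(\C\,uD_a)$. A splitting is thus $G_C^\mx$-equivariant exactly when its image is stable under all $\rho_a$ and $uD_a$.

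For $\lambda\in[0,1)^A$, let $\cH_\lambda$ be the subspace on which $\rho_a=e^{-2\pi i\lambda_a}$ for all $a$. Put $\cH^\alpha_\lambda=\cH^\alpha\cap\cH_\lambda$ and
\[\theta(\lambda)=\sum_{\lambda_a\neq0}\Big(\lambda_a-\frac12\Big),\qquad v(\lambda)=\sum_a\lambda_aa.\]
Note that $\theta(\{-\lambda\})=-\theta(\lambda)$.

\section{Canonical splittings of LG orbifolds in a phase}\label{sec:main}

\begin{Theorem}\label{thm:main}
Let $A$ be admissible, let $G\subset\SL_N$ be a finite diagonal group fixing its monomials, and let $C$ be a phase. For $R\gg0$ we have $\exp(U_R)\subset B$, and the following hold.
\begin{enumerate}
\item The $\rho_a$ have finite order. The lattices $e^{-\sum z_aD_a}\gr\cE(z)$, $z\in U_R$, converge uniformly as $R\to\infty$ to a $G_C^\mx$-stable lattice $\cE_C$.
\item The lattice $\cE_C$ has exactly one $G_C^\mx$-equivariant good splitting. Its opposite subspace is
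\begin{equation}\label{eq:L}
L=\bigoplus_{\alpha,\lambda}M_{2\theta(\lambda)-2\alpha-2}\,\cH^\alpha_\lambda .
\end{equation}
Here $M_\bullet$ is the weight filtration, centered at $0$, of $D=\sum_a(h_a-K)D_a$, for any rational $h\in C$ and any sufficiently large integer $K$.
\item For $z\in U_R$, the space $\cE(z)\cap uL$ is a good splitting of the Hodge filtration of $\MF_G(W_c)$, and it depends only on $c=e^z$. It is compatible with a canonical Calabi--Yau structure $f\,dx$ with $f(0)=1$. If the family is quasi-homogeneous, then $f=1$.
\end{enumerate}
In particular, the phase determines a canonical primitive form of $\MF_G(W_c)$.
\end{Theorem}

\begin{Remark}
Let $W$ be invertible, with exponent matrix $E$. There are no circuits, so $U_R=\C^A$. Rescaling the variables by $\exp(E^{-1}z)$ trivializes the family horizontally. Hence $D_a=0$, the $\rho_a$ generate the action of $G_W^\mx$, and $\cE_C=\cE(z)=HC^-_*(\MF_G(W))$. Theorem~\ref{thm:main} then becomes~\cite[Theorem 3.1]{Tu2}.
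\end{Remark}

We deduce the theorem from a description of a single sector.

\begin{Proposition}\label{prop:key}
Suppose that $G$ is trivial. Then $\exp(U_R)\subset B$ for $R\gg0$, and there is a finite-dimensional space $S=\bigoplus S^\alpha_\lambda$, with $\lambda$ rational and $S^\alpha_\lambda\subset\cH^\alpha_\lambda$, such that the following hold.
\begin{itemize}
\item[(a)] The lattices $e^{-\sum z_aD_a}\gr\cE(z)$ converge to $S[[u]]$.
\item[(b)] We have $uD_aS\subset S$, and $\nabla_{u\partial_u}=\alpha-\sum_aD_a$ on $\cH^\alpha$.
\item[(c)] We have $S_\lambda^\alpha=0$ unless $2(\alpha-\theta(\lambda))\in\Z$. For every $k\in\N$ the map
$(uD)^k:S_\lambda^{\theta(\lambda)-k/2}\to S_\lambda^{\theta(\lambda)+k/2}$ is bijective.
\item[(d)] If $\cH_\lambda\neq0$, then $v(\lambda)\in\Z^N$, and every finite diagonal group fixing the monomials of $A$ acts on $\cH_\lambda$ by the character of $x^{v(\lambda)}$.
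\item[(e)] For $c\in\exp(U_R)$, a class $[f(x,u)dx]$ has the smallest order occurring in $\cE(W_c)$ if and only if $f(0,0)\neq0$.
\end{itemize}
\end{Proposition}

\para{Reduction to convenient families.} Recall that $A$ is convenient if it meets every coordinate axis. Let $\mu$ be the minimal Milnor number of the family. Choose a large $n\geq\mu+2$, divisible by the order of the group in (d), and consider
\[W_{c,c'}=W_c+\sum_ic_i'x_i^n,\qquad A'=A\sqcup\{ne_1,\ldots,ne_N\}.\]
If one of $W_c$ and $W_{c,c'}$ has Milnor number at most $\mu$, its Jacobian ideal contains $\m^\mu$. Their partial derivatives agree modulo $\m^{\mu+1}$, so the two Jacobian ideals coincide by Nakayama's lemma. The Milnor number of the new family is therefore minimal exactly on $B\times\C^N$.

Since $x_i^n$ lies in the Jacobian ideal, $\nabla_{\partial/\partial c_i'}$ preserves the lattice. Hence $\cE(z,z')=\cE(z)$. The monodromy around $c'_i=0$ is trivial, because the family extends across this hyperplane. The new monomials thus contribute nothing to $D$, $\theta$ or $v$.

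Let $C'$ be the phase containing $(h,h')$, where $\|h\|\ll h'_1\ll\cdots\ll h'_N$. A circuit of $A'$ supported in $A$ is a circuit of $A$. Any other circuit is positive on $C'$ exactly when its last nonzero new entry is positive. So every $z\in U_R$ extends to a point $(z,z')$ of the corresponding set $U'_R$. Finally, (e) is invariant under changes of coordinates, and $W_{c,c'}$ is right equivalent to $W_c$ by finite determinacy. Proposition~\ref{prop:key} for $A'$ therefore implies it for $A$. We assume until the end of its proof that $A$ is convenient.

\para{The triangulation.} Let $\tau\subset A$ be a basis of $\R^N$, and let $\nu_\tau$ be the linear function equal to $1$ on $\tau$. For $b\in A\setminus\tau$, let $r^{\tau,b}$ be the relation supported in $\tau\cup\{b\}$ whose entry at $b$ is $1$. Then $|r^{\tau,b}|=1-\nu_\tau(b)$. Call $\tau$ a \emph{maximal cell} if every $b\in A\setminus\tau$ satisfies
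\begin{equation}\label{eq:cell}
\nu_\tau(b)>1,\qquad\text{or}\qquad\nu_\tau(b)=1\ \text{ and }\ r^{\tau,b}\cdot h>0 .
\end{equation}
In the second case $r^{\tau,b}$ is a positive multiple of a circuit that is positive on $C$. A \emph{cell} is a subset, possibly empty, of a maximal cell. It is \emph{interior} if it lies in no coordinate hyperplane.

For $K\gg0$, the cells are those of the regular subdivision of the vector configuration $A$ with heights $h_a-K$. This subdivision is a triangulation, because $h$ is nonzero on circuits. The cells triangulate the Newton boundary, and the cones over them form a simplicial fan with support $\R^N_{\geq0}$.

Each $m\in\N^N$ is uniquely $\sum\ell(m)_aa$, with $\ell(m)\geq0$ supported on a cell. Its Newton order is $\nu(m)=|\ell(m)|=\min_\tau\nu_\tau(m)$, where $\tau$ runs over the maximal cells. The function $\nu$ increases strictly in each coordinate, and tends to infinity with $m$.

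\begin{Lemma}\label{lem:nondeg}
For $R\gg0$ and $z\in U_R$, the polynomial $W_c$ is Newton non-degenerate.
\end{Lemma}

\begin{proof}
Otherwise there are a compact face $F$, points $z^{(k)}\in U_{R_k}$ with $R_k\to\infty$, and points $x^{(k)}\in(\C^*)^N$ at which $t^{(k)}=(c_ax^a)_{a\in A\cap F}$ is a complex relation. After rescaling these vectors and passing to a subsequence, they converge to a nonzero relation. Its support contains the support of a circuit $r$, which we may take positive on $C$. Since $|r|=0$, we have $\prod_a(t_a^{(k)})^{r_a}=e^{r\cdot z^{(k)}}$. The left side has a nonzero limit, while the right side tends to zero.
\end{proof}

By Kouchnirenko's theorem~\cite{Kou}, the Milnor number on $\exp(U_R)$ is minimal and equals
\begin{equation}\label{eq:kou}
\mu=\sum_\tau(-1)^{N-\#\tau}\,\mathsf{vol}(\tau).
\end{equation}
The sum is over the cells that span a coordinate subspace, including the empty cell, and $\mathsf{vol}(\tau)$ is the index of $\Z\tau$ in the lattice of that subspace.

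\para{Local face modules.} For a cell $\sigma$, let $H_\sigma$ be the quotient of the graded ring $\C[\delta_a:a\in A]$ by the $N$ linear relations $\sum_a\delta_aa=0$ and by the monomials $\prod_{a\in\sigma'\setminus\sigma}\delta_a$ for which $\sigma'\supset\sigma$ is not a cell. Let $P_\sigma=\bigoplus_kP_\sigma^k$ be the ideal generated by the monomials $\prod_{a\in\sigma'\setminus\sigma}\delta_a$ for which $\sigma'\supset\sigma$ is an interior cell. The next lemma is essentially due to Stanley~\cite[Theorems 4.6 and 5.2]{Sta}; see also~\cite{LPS}.

\begin{Lemma}\label{lem:toric}
Put $d=N-\#\sigma$ and $\delta_h=\sum_a(h_a-K)\delta_a$. For $k\leq d/2$, the map $\delta_h^{d-2k}:P_\sigma^k\to P_\sigma^{d-k}$ is bijective. Moreover $\dim P_\sigma=\sum_\tau(-1)^{N-\#\tau}$, summed over the cells $\tau\supset\sigma$ that span a coordinate subspace.
\end{Lemma}

\begin{proof}
The fan defines a simplicial toric variety, projective over $\C^N$. Let $Y_\sigma$ be the orbit closure of $\sigma$, which has dimension $d$, and let $J$ be the set of coordinates vanishing on $\sigma$. We get a projective toric morphism $p:Y_\sigma\to\C^J$ with connected fibers. The cohomology ring of $Y_\sigma$ is $H_\sigma$~\cite[Section 2]{HS}. For a vertex $a$, the class $\delta_a$ is the divisor of the ray through $a$, divided by the lattice length of $a$. The class $\delta_h$ is relatively ample.

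By Poincar\'e duality, $H_c^*(Y_\sigma)$ is the homology of $Y_\sigma$, hence of its deformation retract $p^{-1}(0)$. This fiber has a Bia\l ynicki-Birula paving by finite quotients of affine spaces, whose closures are orbit closures. The image of $H^*_c(Y_\sigma)\to H^*(Y_\sigma)$ is therefore an ideal spanned by the classes of compact orbit closures. These correspond to interior cells, so the image is $P_\sigma$.

By the decomposition theorem for toric morphisms with connected fibers~\cite[Theorem 5.1]{dCMM}, $Rp_*\C$ is a sum of shifted intersection complexes of orbit closures, with constant coefficients. Thus
\[Rp_*\C\cong\bigoplus_{I\subset J}Q_I\otimes\C_{\C^I}\]
for graded vector spaces $Q_I$, which are even because $H^*(Y_\sigma)$ is. The map $H_c^*(\C^I)\to H^*(\C^I)$ vanishes unless $I$ is empty, so $P_\sigma=Q_\emptyset$. The first assertion is now the relative hard Lefschetz theorem, applied to the summands supported at the origin.

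The fiber of $p$ over a point of $(\C^*)^I$ has Euler characteristic $\sum_{I'\supset I}\dim Q_{I'}$. It is also a disjoint union of tori. There is one torus, of dimension $N-\#\tau-\#I$, for each cell $\tau\supset\sigma$ whose set of vanishing coordinates is $I$. Only the tori of dimension zero contribute, and M\"obius inversion gives the second assertion.
\end{proof}

Let $\mathsf{Box}$ be the finite set of $\lambda\in[0,1)^A$ such that the support $\sigma(\lambda)$ is a cell and $v(\lambda)\in\Z^N$. Put
\[H=\bigoplus_{\lambda\in\mathsf{Box}}H_{\sigma(\lambda)}1_\lambda,\qquad P=\bigoplus_{\lambda\in\mathsf{Box}}P_{\sigma(\lambda)}1_\lambda .\]
For a cell $\tau$ as in~\eqref{eq:kou}, exactly $\mathsf{vol}(\tau)$ elements of $\mathsf{Box}$ are supported in $\tau$. Lemma~\ref{lem:toric} therefore gives
\begin{equation}\label{eq:dim}
\dim P=\mu .
\end{equation}
We give $u^kH_{\sigma(\lambda)}1_\lambda$ the exponent $k+|\lambda|-N/2$. This defines orders and initial terms in $H((u))$.

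\para{Gamma series.} For $t\in\Q$ and a nilpotent element $\delta$, put
\[\gamma_t(\delta)=\prod_{0\leq k<t}(\delta-k)\prod_{t\leq k<0}(\delta-k)^{-1},\]
where $k$ runs over $t+\Z$. Then $\gamma_{t+1}(\delta)=(\delta-t)\gamma_t(\delta)$. For $m\in\N^N$ define
\begin{equation}\label{eq:gamma}
\Phi_m(z)=\sum_\ell u^{|\lfloor\ell\rfloor|}\prod_{a\in A}e^{(\delta_a-\ell_a)z_a}\gamma_{\ell_a}(\delta_a)\;1_{\{\ell\}},
\end{equation}
summed over $\ell\in\Q^A$ with $\sum\ell_aa=m$ and $\{\ell\}\in\mathsf{Box}$. The term of $\ell$ has exponent $|\ell|-N/2$.

\begin{Lemma}\label{lem:gamma}
For $R\gg0$, independent of $m$, all coefficients of $\Phi_m$ converge on $U_R$. Only terms with $|\ell|\geq\nu(m)$ occur. If all entries of $m$ are positive, every term lies in $P((u))$. The sum $\Phi_m^0$ of the terms with $|\ell|=\nu(m)$ satisfies
\begin{equation}\label{eq:limit}
e^{\sum_a(\ell(m)_a-\delta_a)z_a}\,\Phi^0_m\longrightarrow u^{|\lfloor\ell(m)\rfloor|}\big(\delta^{\lfloor\ell(m)\rfloor}+\text{terms of lower degree in }\delta\big)1_{\{\ell(m)\}}
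\end{equation}
uniformly on $U_R$ as $R\to\infty$.
\end{Lemma}

\begin{proof}
If $t$ is a positive integer, $\gamma_t(\delta)$ is divisible by $\delta$. So the term of $\ell$ vanishes unless $\{a\mid\ell_a\notin\Z_{\leq0}\}$ is a cell. If all entries of $m$ are positive, this cell is interior, and the term lies in $P((u))$. Choose a maximal cell $\tau$ containing it. Then
\[\ell(m)-\ell=\sum_{b\notin\tau}k_br^{\tau,b},\qquad |\ell|=\nu(m)+\sum_{b\notin\tau}k_b(\nu_\tau(b)-1),\]
where $k_b=\ell(m)_b-\ell_b\in\ell(m)_b+\N$. In particular $|\ell|\geq\nu(m)$.

Fix $m$, $\tau$ and the value of $|\ell|$. The $k_b$ with $\nu_\tau(b)>1$ take finitely many values. For the other $b$ we have $\operatorname{Re}(r^{\tau,b}\cdot z)<-\epsilon R$ on $U_R$, with $\epsilon>0$ depending only on $A$.

Recall that $\delta_a$ is nilpotent and that $\{\ell_a\}$ takes finitely many values. Up to a factor of polynomial growth, the norm of $\gamma_{\ell_a}(\delta_a)$ is therefore at most $\lfloor\ell_a\rfloor!$ if $\ell_a\geq0$, and at most $1/\lfloor-\ell_a\rfloor!$ if $\ell_a<0$. Since $|\ell|$ is fixed, the arguments of these two groups of factorials have sums that differ by a bounded amount. The multinomial theorem then bounds the norm of $\prod_a\gamma_{\ell_a}(\delta_a)$ by $K_1K_2^{\sum k_b}$, with $K_2$ depending only on $A$.

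After multiplication by the exponential in~\eqref{eq:limit}, the term of $\ell$ depends on $z$ only through $\exp(\sum k_br^{\tau,b}\cdot z)$. So the series is dominated by a convergent geometric series once $K_2e^{-\epsilon R}<1$. If $|\ell|=\nu(m)$, then $k_b=0$ whenever $\nu_\tau(b)>1$. All these terms tend to zero as $R\to\infty$, except that of $\ell=\ell(m)$. This gives~\eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $\mathbf 1=(1,\ldots,1)$, and write $[m]=[x^{m-\mathbf1}dx]$ for $m\in\Z^N_{>0}$.

\emph{Step 1: the period map.} The module $\cE(W_c)$ is topologically generated by the classes $[m]$, with the relations
\[um_i[m]+\sum_aa_ic_a[m+a]=0\qquad(m_i\geq0,\ \ m_j>0\text{ for }j\neq i).\]
Terms with coefficient zero are omitted here. The recursion for $\gamma_t$ gives $u\,\partial_{z_a}\Phi_m=c_a\Phi_{m+a}$. Also $\sum_aa_i\partial_{z_a}\Phi_m=-m_i\Phi_m$, because $\sum_aa_i(\delta_a-\ell_a)=-m_i$. So the $\Phi_m$ satisfy the same relations. Their orders tend to infinity with $m$. Hence $[m]\mapsto\Phi_m$ defines a $\C((u))$-linear map
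\[\Phi:\cE(W_c)[u^{-1}]\longrightarrow P((u)).\]
By~\eqref{eq:conn}, it carries $\nabla_{\partial_{z_a}}$ to $\partial_{z_a}$. It sends $\nabla_{u\partial_u}[m]$ to $(-N/2-\sum_a\partial_{z_a})\Phi_m$. So it carries $\nabla_{u\partial_u}$ to the operator equal to
\begin{equation}\label{eq:uconn}
u\partial_u+|\lambda|-\frac N2-\sum_a\delta_a
\end{equation}
on the summand of $\lambda$.

\emph{Step 2: $\Phi$ is bijective.} The space $P$ is spanned by the monomials $\delta^k1_\lambda$, $k\in\N^A$, for which the support of $\lambda+k$ is an interior cell. For such a monomial, $m=\sum(\lambda_a+k_a)a$ has positive entries and $\ell(m)=\lambda+k$. We can thus choose $m^1,\ldots,m^\mu\in\Z^N_{>0}$ so that the elements $\delta^{\lfloor\ell(m^j)\rfloor}1_{\{\ell(m^j)\}}$ form a basis of $P$. Define
\[S=\bigoplus_{\lambda,k}u^kP^k_{\sigma(\lambda)}1_\lambda .\]
The limits~\eqref{eq:limit} for the $m^j$ are obtained from a basis of $S$ by a unitriangular matrix over $\C[u]$. So they form a basis of $S[[u]]$. For $R\gg0$ it follows that the $\Phi^0_{m^j}$ are independent over $\C((u))$. They are the initial terms of the $\Phi_{m^j}$, which are then independent as well. By~\eqref{eq:dim}, $\Phi$ is bijective.

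We may therefore identify $\cH=P((u))$ and $\Pi_z=\Phi$. From~\eqref{eq:gamma} we read off
\begin{equation}\label{eq:model}
D_a=\delta_a,\qquad\cH_\lambda=P_{\sigma(\lambda)}((u))1_\lambda .
\end{equation}
Together with~\eqref{eq:uconn}, this proves (b). The summand $u^kP^k_{\sigma(\lambda)}1_\lambda$ has exponent
\[k+|\lambda|-\frac N2=\theta(\lambda)+k-\frac{N-\#\sigma(\lambda)}2,\]
so (c) follows from Lemma~\ref{lem:toric}. Every $\lambda$ occurring in $\Phi_m$ has $v(\lambda)\equiv m$ modulo $\Z A$, which proves (d).

\emph{Step 3: the lattice.} The class $[m^j]$ has order $\alpha_j=\nu(m^j)-N/2$, and these numbers are the exponents of $S$. By (c), those belonging to $\lambda$ have average $\theta(\lambda)$. The involution $\lambda\mapsto\{-\lambda\}$ of $\mathsf{Box}$ preserves supports and reverses the sign of $\theta$. Hence $\sum_j\alpha_j=0$.

The initial terms of the $[m^j]$ form a basis of $\cH$, so their Gram determinant is nonzero. By~\eqref{eq:pairing} it is a constant, and it is the leading term of the Gram determinant of the $[m^j]$. The latter is thus a unit of $\C[[u]]$. The pairing on $\cE(W_c)$ takes values in $\C[[u]]$, so the $[m^j]$ form a basis of $\cE(W_c)$. Their initial terms, being independent, form a basis of $\gr\cE(z)$. Now~\eqref{eq:limit} proves (a).

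Finally, the $[m^j]$ span $\Jac(W_c)dx$, so one of them is $[\mathbf 1]=[dx]$. It has order exactly $\nu(\mathbf1)-N/2$, and every other $[m]$ has larger order. This proves (e).
\end{proof}

\para{Completing the proof of Theorem~\ref{thm:main}.} A circuit of $A^g$ is a circuit of $A$. So $C$ determines a phase of each $A^g$, and $U_R$ projects into the corresponding region. The monodromy around $c_a=0$ is trivial on the sector of $g$ if $a\notin A^g$. Apply Proposition~\ref{prop:key} to each $A^g$, taking $S=\C$ when $V^g=0$. By (d), taking $G$-invariants keeps or discards each $\cH_\lambda$ as a whole. Summing over $g$ in~\eqref{eq:sectors}, we obtain a space $S$ satisfying (a), (b) and (c) for $\MF_G(W_c)$. Here it matters that the center $\theta(\lambda)$ in (c) is the same for all sectors. This proves (1), with $\cE_C=S[[u]]$.

\emph{Uniqueness.} Let $S'$ be an equivariant splitting of $\cE_C$ with $\nabla_{u\partial_u}S'\subset u^{-1}S'\oplus S'$. By (b), $S$ is one such splitting. The operator $\nabla_{u\partial_u}+\sum_aD_a$ is multiplication by $\alpha$ on $\cH^\alpha$, so it preserves $\cE_C$. It maps $S'$ into $(u^{-1}S'\oplus S')\cap\cE_C=S'$. Hence $S'=\bigoplus S'^{\,\alpha}_\lambda$. The isomorphisms $S'\cong\cE_C/u\cE_C\cong S$ respect $\alpha$, $\lambda$ and $uD$, so $S'$ also satisfies (c). In the decomposition
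\[\cH^\alpha_\lambda=\bigoplus_{k\in\Z}u^{-k}S'^{\,\alpha+k}_\lambda,\]
give the $k$-th summand the weight $2(\theta(\lambda)-\alpha-k)$. Then $D$ lowers weights by $2$, and $D^j$ maps weight $j$ bijectively to weight $-j$. This grading therefore splits $M_\bullet$. The opposite subspace of $S'$ consists of the summands with $k\geq1$, so it is given by~\eqref{eq:L}. Thus $S'=\cE_C\cap uL=S$.

\emph{The pairing.} To finish (2), we show that $\langle S,S\rangle\subset\C$. The monodromy preserves the pairing. So $D$ is skew, and $\cH_\lambda$ pairs nontrivially only with $\cH_{\{-\lambda\}}$. Skewness gives $\langle M_j,M_k\rangle=0$ for $j+k<0$. We have just seen that $S^\alpha_\lambda\subset M_{2\theta(\lambda)-2\alpha}$. It follows that $\langle S^\alpha_\lambda,S^\beta_{\{-\lambda\}}\rangle=0$ if $\alpha+\beta>0$.

The pairing is $\C[[u]]$-valued on $\cE(z)$, hence on $\gr\cE(z)$, and hence on the limit $\cE_C$. By~\eqref{eq:pairing}, this gives the same vanishing for $\alpha+\beta<0$. Only constants remain.

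\emph{Transport.} The subspace $L$ is graded, and stable under $\rho_a$, $D_a$ and $\nabla_{u\partial_u}$. By (1) it is complementary to $\gr\cE(z)$ for $z\in U_R$ and $R\gg0$. Induction on the order gives $\cH=\cE(z)\oplus L$. So $S(z)=\cE(z)\cap uL$ is a splitting. It is good, since
\[\langle S(z),S(z)\rangle\subset\C[[u]]\cap\C[u^{-1}],\qquad\nabla_{u\partial_u}S(z)\subset u^{-1}\cE(z)\cap uL=u^{-1}S(z)\oplus S(z).\]
As $L$ is invariant under monodromy, $\Pi_z^{-1}S(z)$ depends only on $c$.

\emph{The Calabi--Yau structure.} All these spaces are direct sums over sectors, and we now work in the untwisted one. It contains $[dx]$, because $G\subset\SL_N$. Let $\alpha_0$ be the order of $[dx]$. By (a) and (e), $\alpha_0$ is the smallest exponent of $S$, and $S^{\alpha_0}$ is a line. Let $\zeta_0\in S(z)$ be congruent modulo $L$ to a generator of this line. Its component in $\cH^{\alpha_0}$ is nonzero. By (e), after rescaling, $\zeta_0$ reduces modulo $u$ to a class $f\,dx$ with $f(0)=1$. By (b),
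\[(\nabla_{u\partial_u}-\alpha_0)\zeta_0\in L\cap u^{-1}\cE(z)=u^{-1}S(z),\]
which is the required compatibility. If the family is quasi-homogeneous, then $[dx]\in\cH^{\alpha_0}\subset S^{\alpha_0}\oplus L$, so $\zeta_0=[dx]$. This proves (3). \qed

\section{The converse of Tu's theorem}\label{sec:converse}

\begin{Theorem}\label{thm:converse}
Let $W\in\m^3$ be a quasi-homogeneous polynomial with an isolated singularity, and let $G\subset G_W^\mx\cap\SL_N$. Suppose that $\MF_G(W)$ has exactly one $G_W^\mx$-equivariant good splitting. Then there are quasi-homogeneous coordinates in which $W$ is invertible and the given group $G_W^\mx$ is still diagonal.
\end{Theorem}

We normalize the weights $q_i$ so that $W$ has weight $1$. For each $i$, some partial derivative of $W$ is nonzero on the $x_i$-axis. So $W$ contains a monomial
\begin{equation}\label{eq:pointer}
x_i^{a_i}\quad(a_i\geq3)\qquad\text{or}\qquad x_i^{a_i}x_{\kappa(i)}\quad(a_i\geq2,\ \kappa(i)\neq i).
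\end{equation}
In particular $q_i<1/2$, and $W$ has at least $N$ monomials. The group $\mathsf{Aut}(W)$ of graded automorphisms of $\C[x]$ fixing $W$ is finite. Indeed, the vector fields killing $W$ are generated by the fields $\partial_jW\partial_i-\partial_iW\partial_j$, which have positive weight.

\para{Uniqueness implies rigidity.} In the quasi-homogeneous case $\nabla_{u\partial_u}$ preserves $HC^-_*$, and a splitting with $\langle S,S\rangle\subset\C$ is good exactly when it preserves exponents. The next lemma does not require the groups to be diagonal.

\begin{Lemma}\label{lem:move}
Let $\Gamma\subset\mathsf{Aut}(W)$ normalize $G$. Let $\xi,\eta\in\Jac(W)^Gdx$ be nonzero homogeneous classes whose exponents have sum $-k$, with $k$ a positive odd integer. Suppose that $\xi\otimes\eta$ is $\Gamma$-invariant. If $\MF_G(W)$ has a $\Gamma$-equivariant good splitting $s$, then it has infinitely many.
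\end{Lemma}

\begin{proof}
The operator $\beta(v)=\langle v,\xi\rangle\eta+\langle v,\eta\rangle\xi$ on Hochschild homology is nonzero, self-adjoint and equivariant. It lowers exponents by $k$. So $u^k\beta$ preserves exponents, and it is skew for the sesquilinear pairing because $k$ is odd. The maps $s\circ\exp(tu^k\beta)$, $t\in\C$, are distinct equivariant good splittings.
\end{proof}

Suppose that $f\in\Jac(W)$ is nonzero, $G_W^\mx$-invariant and of weight $1$. Choose a homogeneous eigenvector $\eta$ of $G_W^\mx$ with $\langle f\,dx,\eta\rangle\neq0$. Then the lemma applies with $\xi=dx$ and $k=1$. Under the hypothesis of Theorem~\ref{thm:converse}, every invariant polynomial of weight $1$ therefore lies in the Jacobian ideal.

Choose a maximal abelian subgroup $\Gamma\subset\mathsf{Aut}(W)$ containing $G_W^\mx$, and quasi-homogeneous coordinates in which $\Gamma$ is diagonal. Let $A$ be the set of all $\Gamma$-invariant monomials of weight $1$. The \emph{type} of a monomial is the pair formed by its weight and its character of $\Gamma$. We write types additively, and denote the type of $W$ by $w_0$.

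Let $\cG$ be the connected group of automorphisms of $\C[x]$ that preserve types. By the previous paragraphs, the orbit of $W$ under $\cG$ is open in $\C^A$. Its stabilizer is the centralizer of $\Gamma$ in $\mathsf{Aut}(W)$, which is $\Gamma$. Thus $\dim\cG=\#A$. Any $W_c$ with an isolated singularity has finite stabilizer, so it lies in the same open orbit.

\para{The variables have distinct types.} This follows from the next two lemmas.

\begin{Lemma}\label{lem:types}
Suppose that two variables have the same type. After renumbering, there are variables $x_1,x_2$ of the same type with $x_1^ay\in A$, where $a\geq3$ and $y$ is either $1$ or a variable of another type.
\end{Lemma}

\begin{proof}
Suppose not, and let $w$ be a type shared by exactly $n\geq2$ variables. At least $n$ partial derivatives $\partial_jW$ are nonzero on the span of these variables. For each such $j$, the type of $x_j$ is $w_0-kw$ with $k\geq2$. Our assumption forces $k=2$ and $w_0-2w\neq w$. So at least $n$ variables have type $w_0-2w$.

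Iterating $w\mapsto w_0-2w$, we reach a cycle of $l\geq2$ types, each shared by the same number $n\geq2$ of variables. Their weights equal $1/3$, the only periodic point of $q\mapsto1-2q$. Let $Z$ be the set of these variables. Since all weights are less than $1/2$, the group $\cG$ preserves the ideal of the other variables, and acts on the quotient $\C[Z]$ through $\mathsf{GL}_n^{\,l}$. So $\mathsf{GL}_n^{\,l}$ has a dense orbit in the space of invariant cubics in $Z$. But this space has dimension at least $ln^2(n+1)/2>ln^2$.
\end{proof}

\begin{Lemma}
The conclusion of Lemma~\ref{lem:types} is impossible.
\end{Lemma}

\begin{proof}
We use the monodromy of the family $\cE(W_c)$. In any phase we can write $W_{e^z}=W\circ\phi_z$, with $\phi_z\in\cG$ holomorphic on $U_R$. Pullback by $\phi_z$ is horizontal, by Cartan's formula. Hence the monodromy acts through elements of $\Gamma$. By Proposition~\ref{prop:key}(d), distinct $\lambda$ with $\cH_\lambda\neq0$ must then give distinct characters $x^{v(\lambda)}$ of $\Gamma$. We find a phase in which this fails.

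Put $p_1=x_1^ay$ and $p_2=x_2^ay$, and set $a_1=a$. For $i\geq3$ choose $p_i\in A$ as in~\eqref{eq:pointer}, replacing $x_2$ by $x_1$ if it occurs. The exponent vectors, also written $p_i$, form a strictly diagonally dominant matrix, hence a basis $\tau$. We claim that there are $\xi_i\in\Q/\Z$, for $i\neq2$, with
\[\sum_{i\neq2}\xi_ip_i\equiv0\pmod{\Z^N},\qquad\xi_1\notin\{1/a,2/a\},\qquad\xi_i\neq0\quad(i\geq3).\]
On the indices other than $2$, draw an arrow $k\to i$ if $p_k=x_k^{a_k}x_i$. Each vertex has at most one outgoing arrow, and the equations are $a_i\xi_i+\sum_{k\to i}\xi_k=0$.

At vertices outside cycles we solve these successively, following the arrows. There are $a_i\geq2$ solutions with one value excluded, or $a\geq3$ solutions with two excluded. Now consider a cycle of length $l\geq2$. Its equations have determinant $\prod a_i\pm1$, so they have at least $\prod a_i-1$ solutions. A solution is determined by any one of its entries. If the cycle avoids the index $1$, at most $l<2^l-1$ solutions are excluded. Otherwise at most $l+1<3\cdot2^{l-1}-1$ are excluded. This proves the claim.

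For $k=1,2$, let $\lambda^{(k)}$ be supported in $\tau$, with entries the fractional parts of
\[\xi_1-k/a,\quad k/a,\quad\xi_3,\ \ldots,\ \xi_N .\]
All these entries are nonzero. Since $(p_2-p_1)/a=e_2-e_1$, the two vectors $v(\lambda^{(k)})$ are integral and give the same character of $\Gamma$.

Take the phase of a generic $h$ close to $0$ on $\tau$ and close to $1$ elsewhere. By~\eqref{eq:cell}, $\tau$ is a maximal cell, also after high powers of the variables are added. As $P_\tau=\C$, equation~\eqref{eq:model} gives $\cH_{\lambda^{(k)}}\neq0$ for $k=1,2$. This is the desired contradiction.
\end{proof}

\para{Completing the proof of Theorem~\ref{thm:converse}.} Since the types are distinct, every element of $\cG$ has diagonal linear part. So $\cG=(\C^*)^N\ltimes U$, where $U$ consists of the elements with linear part the identity, and $\dim U=\#A-N$. We use the Chevalley--Rosenlicht description of unipotent orbits.

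Order $A$ by increasing total degree, so that $U$ acts unitriangularly. Let $U_k$ be the subgroup that leaves the first $k$ coefficients of $W$ unchanged. The change in the next coefficient is a homomorphism $U_k\to\C$. Either it is trivial and $U_{k+1}=U_k$, or it is surjective and $\dim U_{k+1}=\dim U_k-1$. In the second case we use an element of $U_k$ to make that coefficient zero. The last group is finite, so the second case occurs $\dim U$ times. The resulting polynomial has at most $N$ monomials. By~\eqref{eq:pointer} it has exactly $N$, and it is invertible. \qed

\section{The quintic family and other examples}\label{sec:examples}

\para{The primitive form in marginal directions.} Let the family be quasi-homogeneous, and let $\varpi(z)$ be the component of $\Phi_{\mathbf1}$ in the line $S^{\alpha_0}$. The primitive form is the projection to $\cE(z)$, along $L$, of the flat extension of its initial value~\cite[Section 4]{Tu2}. By the end of the proof of Theorem~\ref{thm:main}, its restriction to the family is, up to a constant,
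\[\zeta=dx/\varpi .\]

\para{The two phases of the quintic.} Consider $\frac15(x_1^5+\cdots+x_5^5)-\psi x_1\cdots x_5$. There is one circuit up to sign, so there are two phases. Let the index $0$ refer to the last monomial.

For small $\psi$ the only maximal cell consists of the Fermat monomials. The terms of~\eqref{eq:gamma} that contribute to $\varpi$ have $\ell_0=-5k$ and $\ell_i=k+\frac15$, so
\[\varpi=5\sum_{k\geq0}\frac{\big(1\cdot6\cdots(5k-4)\big)^5}{(5k)!}\,\psi^{5k}.\]
This recovers the primitive form of~\cite[Section 5]{Tu2}.

For large $\psi$ the fan is that of the blow-up of $\C^5$ at the origin, and $S^{\alpha_0}=\C\,u\delta_01_0$. The contributing terms have $\ell_0=5k+1$ and $\ell_i=-k$, so
\[\varpi=-\frac1\psi\sum_{k\geq0}\frac{(5k)!}{(k!)^5}\,(5\psi)^{-5k}.\]
This is the classical normalization at the large complex structure limit.

\para{Families without invertible members.} The family
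\[c_1x_1^7+c_2x_1x_2^4+c_3x_1x_3^3+c_4x_2^2x_3^2\]
is admissible, with weights $(2,3,4)/14$. No invertible polynomial has these weights, because all monomials of the form~\eqref{eq:pointer} are divisible by $x_1$. By Theorem~\ref{thm:converse}, diagonal symmetries never determine a splitting for these weights. Theorem~\ref{thm:main} determines one in each of the two phases.

The family $c_1x_1^p+c_2x_2^q+c_3x_3^r+c_4x_1x_2x_3$, with $1/p+1/q+1/r<1$, is not quasi-homogeneous. It has no circuits, so Theorem~\ref{thm:main} gives a canonical primitive form for all nonzero coefficients.

\para{A non-abelian counterexample.} Let $G_{31}\subset\mathsf{GL}_4$ be the Shephard--Todd reflection group with degrees $8,12,20,24$, and put $G=G_{31}\cap\SL_4$. The reflections have order two, so $G$ has index two. The semi-invariants of $G_{31}$ with character $\det$ begin in degree $60$. The $G$-invariant octics are therefore the multiples of Maschke's octic
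\[W=\sum_ix_i^8+14\sum_{i<j}x_i^4x_j^4+168\,x_1^2x_2^2x_3^2x_4^2,\]
which has an isolated singularity~\cite{BvG}.

The family $cW$ is isotrivial, and its monodromy is generated by the scalar $e^{2\pi i/8}$. The group $\Gamma$ generated by this scalar and $G_{31}$ acts on $dx$ by signs, and $dx$ has exponent $-3/2$. Lemma~\ref{lem:move} applies with $\xi=\eta=dx$ and $k=3$. So equivariance under the monodromy, or even under $\Gamma$, does not determine a good splitting of $\MF_G(W)$. Theorem~\ref{thm:main} thus does not extend to arbitrary finite subgroups of $\SL_N$.

\end{document}
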